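\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Mod}{mod}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}

\title[Uniformization without Ahlfors regularity]{Uniformization of domains on metric two-spheres without Ahlfors regularity}
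\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Rajala proved that a cofat domain on an upper Ahlfors $2$-regular metric two-sphere is $\frac\pi2$-quasiconformally equivalent to a circle domain, by a map that respects the type (point or non-trivial) of each complementary component. We obtain this conclusion for locally reciprocal domains on arbitrary metric two-spheres. We assume only that the diameters of the components are square summable and that a lower density is finite at each point-component. The result is new even on the round sphere, and it has a weakly quasiconformal version without reciprocity. It is sharp in that the conclusion can fail for cofat domains if the area bound $Cr^2$ is relaxed by any factor tending to infinity as $r\to0$. The main tool is a Baire category argument which makes any countable set of components round in a limit of Koebe maps.
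\end{abstract}

\maketitle

\section{Introduction}

A \emph{circle domain} is a domain in the Riemann sphere $\Sph$ whose complementary components are closed round disks and points. Koebe asked whether these domains are conformal models for all planar domains. He settled the finitely connected case \cite{Koe}, and He and Schramm \cite{HS} the countably connected case. A proof in full generality has recently been announced by OpenAI \cite{OAI}.

A finer question is whether the map can be chosen so that points correspond to points and non-trivial components to disks. Schramm \cite{Sch} showed that this is so for cofat domains, and Li and Rajala \cite{LR} carried his theorem over to upper Ahlfors $2$-regular metric two-spheres. In this paper we replace both cofatness and regularity by much weaker conditions.

A \emph{metric two-sphere} is a metric space $(X,d)$ homeomorphic to $\Sph$ with $\HH(X)<\infty$. For a domain $\Omega\subset X$, we split the set $\cC(\Omega)$ of components of $X\setminus\Omega$ into the \emph{point-components} $\cC_P(\Omega)$ and the \emph{non-trivial} components $\cC_N(\Omega)$. A homeomorphism $f\colon\Omega\to D$ induces a bijection $\hat f\colon\cC(\Omega)\to\cC(D)$. The domain $\Omega$ is \emph{cofat} if there is $\tau>0$ such that $\HH(p\cap B(x,r))\ge\tau r^2$ whenever $x\in p\in\cC_N(\Omega)$ and $p\not\subset B(x,r)$. It is \emph{locally reciprocal} if each of its points has a neighborhood quasiconformally equivalent to a planar domain. This last condition is plainly necessary for quasiconformal uniformization.

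When $\cC_N(\Omega)$ is countable, we write $N_\Omega$ for the union of its members and set
\begin{align*}
\mu_\Omega(x,r)&=\HH(B(x,r)\setminus N_\Omega)+\sum_{\substack{p\in\cC_N(\Omega)\\ p\cap B(x,r)\ne\emptyset}}\min\{\diam p,r\}^2,\\
\Theta_\Omega(x)&=\liminf_{r\to0}\frac{\mu_\Omega(x,r)}{r^2}.
\end{align*}
Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a metric two-sphere and $\Omega\subset X$ a locally reciprocal domain. Assume that
\begin{enumerate}
\item[(a)] $\sum_{p\in\cC_N(\Omega)}(\diam p)^2<\infty$, and
\item[(b)] $\Theta_\Omega(x)<\infty$ for every $\{x\}\in\cC_P(\Omega)$.
\end{enumerate}
Then there is a $\frac\pi2$-quasiconformal homeomorphism $f$ of $\Omega$ onto a circle domain $D\subset\Sph$ such that
\begin{equation}\label{types}
\hat f(\cC_N(\Omega))=\cC_N(D)\quad\text{and}\quad\hat f(\cC_P(\Omega))=\cC_P(D).
\end{equation}
\end{theorem}

The bound in (b) need not be uniform in $x$, and it concerns only one sequence of scales. No density bound is imposed at the points of the non-trivial components, whose shapes are arbitrary. The point-components may be uncountable and may fill a set of positive area. For cofat domains, Lemma \ref{cofat} turns the theorem into the following statement.

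\begin{corollary}\label{cor}
The conclusion of Theorem \ref{main} holds for every locally reciprocal cofat domain $\Omega$ on a metric two-sphere such that
\begin{equation}\label{lower}
\liminf_{r\to0}\frac{\HH(B(x,r))}{r^2}<\infty\quad\text{for every }\{x\}\in\cC_P(\Omega).
\end{equation}
\end{corollary}

In \cite[Theorem 1.1]{LR} it is assumed that $\HH(B(x,r))\le Cr^2$ for all $x\in X$ and all $r$. This implies \eqref{lower}, and it implies reciprocity by \cite[Theorem 1.6]{Raj}. So that theorem is a special case of Corollary \ref{cor}.

We next compare with other work. For $X=\Sph$, conformal maps satisfying \eqref{types} were found by Esmayli and Rajala \cite{ER} for domains bounded by quasitripods, by Li and Rajala \cite{LR2} for uniformly non-collinear domains, and by Karafyllia and Ntalampekos \cite{KN} for John domains. These results rely on a packing condition at all locations and scales, which Theorem \ref{main} does not require. On the other hand, \cite{ER,LR2} do not assume (a), so their theorems are not contained in ours. Under (a), Ntalampekos \cite{NtaP} uniformized planar packings by disk packings in a generalized sense. Under (a) and countable connectivity, no conformal map onto a circle domain collapses a non-trivial component \cite[Theorem 1.2]{LR}.

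Without countable connectivity such collapsing can occur \cite[Theorem 4.1]{GM}, so a solution of Koebe's problem does not by itself give \eqref{types}. The construction of \cite{OAI} can also keep control of a prescribed countable family of test functions, provided that their level sets satisfy a compatibility condition on the boundary. Our test functions are subject to no such condition, and we use no result of \cite{OAI}.

Theorem \ref{main} is a case of the next result, which needs neither reciprocity nor global summability and allows exceptions in (b). Weakly quasiconformal maps are defined in Section \ref{prelim}.

\begin{theorem}\label{general}
Let $\Omega$ be a domain on a metric two-sphere $X$. Assume that $\cC_N(\Omega)$ is countable and that $\Theta_\Omega(x)<\infty$ for all but countably many $\{x\}\in\cC_P(\Omega)$. Then there are a circle domain $D$ and a weakly $\frac4\pi$-quasiconformal map $g\colon D\to\Omega$, inducing a bijection between $\cC(D)$ and $\cC(\Omega)$, with the following properties.
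\begin{enumerate}
\item[(i)] Every $\{x\}\in\cC_P(\Omega)$ with $\Theta_\Omega(x)<\infty$ corresponds to a point.
\item[(ii)] A component $p\in\cC_N(\Omega)$ corresponds to a non-degenerate disk if the components meeting some ball centered on $\partial p$ have square summable diameters.
\end{enumerate}
If $\Omega$ is locally reciprocal, then $g$ can instead be chosen to be a $\frac\pi2$-quasiconformal homeomorphism.
\end{theorem}

Here $q\in\cC(D)$ corresponds to $p\in\cC(\Omega)$ if $g(z)$ approaches $p$ as $z$ approaches $q$. Our method does not cover uncountably many exceptional point-components.

The exponent in (a) cannot be increased, by \cite[Theorem 1.3]{LR}, and the constant $\frac\pi2$ cannot be lowered, see \cite{Rom}. Our last result shows that the quadratic gauge in (b) and \eqref{lower} cannot be relaxed at all.

\begin{theorem}\label{sharp}
Let $\omega\colon(0,\infty)\to[1,\infty)$ satisfy $\omega(r)\to\infty$ as $r\to0$. There is a metric two-sphere $X$, $1$-quasiconformally equivalent to $\Sph$, with
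\[
\HH(B(x,r))\le Cr^2\omega(r)\quad\text{for all }x\in X,\ r>0,
\]
and a cofat domain $\Omega\subset X$ with a single point-component $\{o\}$, such that $\hat f(\{o\})\in\cC_N(D)$ for every quasiconformal homeomorphism $f$ of $\Omega$ onto a circle domain $D$.
\end{theorem}

The proofs in \cite{Sch,LR,ER,LR2,KN} uniformize the complement of the first $n$ non-trivial components and let $n\to\infty$. To see that a component of the limit is round, they use a modulus estimate at every point of its boundary. Our hypotheses give no such estimate. Instead, we enlarge the components slightly and consider all resulting limits at once. They form a compact space in which two limits can be patched together. In a minimal invariant subset of this space, roundness of a given component is a generic property. This yields Theorem \ref{round}, which has no geometric hypotheses and is the main new ingredient.

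Refining an approximation in order to get a round limit is an idea found in \cite{RajE} for countably connected domains. The division of the components into a countable set to be made round and a remainder to be collapsed by test functions is also the scheme of \cite{OAI}. Our length--area estimates are versions of those of Schramm \cite{Sch}.

\section{Preliminaries}\label{prelim}

We identify $\Sph$ with $\mathbb C\cup\{\infty\}$ and write $\D$ for the unit disk. In $\mathbb C$, balls $B(x,r)$, circles $S(x,r)$ and diameters are Euclidean. The measure $\HH$ is normalized to agree with area in the plane. We put $\osc(u,A)=\sup_Au-\inf_Au$. Countable sets may be finite.

\subsection{Modulus and parametrizations}
The modulus $\Mod\Gamma$ of a curve family is the infimum of $\int\rho^2\,d\HH$ over Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all locally rectifiable $\gamma\in\Gamma$. A continuous proper surjection $h$ with connected fibers is \emph{weakly $K$-quasiconformal} if $\Mod\Gamma\le K\Mod h\Gamma$ for all $\Gamma$. A homeomorphism is \emph{$K$-quasiconformal} if it and its inverse satisfy this inequality. For weak upper gradients we refer to \cite{HKST}. We use two known theorems.

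\begin{theorem}[Ntalampekos--Romney]\label{NR}
For every metric two-sphere $X$ there is a weakly $\frac4\pi$-quasiconformal map $\Sph\to X$. Every weakly $K$-quasiconformal map $h\colon\Sph\to X$ has a weak upper gradient $\rho_h$ such that $\int_{h^{-1}(A)}\rho_h^2\,d\HH\le K\HH(A)$ for all Borel sets $A\subset X$.
\end{theorem}

The first statement is from \cite{NR2}. The second is in \cite[Theorem 7.1]{NR1}, which builds on \cite{Wil}.

\begin{theorem}[Ikonen]\label{Iko}
A locally reciprocal domain on a metric two-sphere is $\frac\pi2$-quasiconformally equivalent to a domain in $\Sph$.
\end{theorem}

Indeed, \cite{Iko} gives a $\frac\pi2$-quasiconformal map onto a Riemannian surface, and a planar Riemann surface embeds conformally in $\Sph$. The simply connected case is due to Rajala \cite{Raj} and Romney \cite{Rom}.

\begin{lemma}\label{param}
If $\Omega\subset X$ is locally reciprocal, then some weakly quasiconformal map $h\colon\Sph\to X$ restricts to a $\frac\pi2$-quasiconformal homeomorphism $h^{-1}(\Omega)\to\Omega$.
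\end{lemma}

\begin{proof}
Take $h_0\colon\Sph\to X$ from Theorem \ref{NR} and $\varphi\colon\Omega\to\Sph$ from Theorem \ref{Iko}. Then $\varphi\circ h_0$ is a weakly quasiconformal map between planar domains, hence a quasiconformal homeomorphism (see \cite[Theorem 7.4]{NR1}). We may assume that it preserves orientation. Extend its Beltrami coefficient by zero, and let $\psi\colon\Sph\to\Sph$ be a quasiconformal map with this coefficient. Then $\varphi\circ h_0\circ\psi^{-1}$ is conformal, so $h=h_0\circ\psi^{-1}$ is as required.
\end{proof}

\subsection{Transboundary energy}
We work with a Dirichlet form of Schramm's transboundary modulus. For a Lipschitz function $v$ on $X$, let $\lip v(x)$ be the infimum of the Lipschitz constants of $v$ on the balls centered at $x$. If $\cC_N(\Omega)$ is countable, put
\[
E_\Omega(v)=\int_{X\setminus N_\Omega}(\lip v)^2\,d\HH+\sum_{p\in\cC_N(\Omega)}\osc(v,p)^2 .
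\]
The next lemma uses the averaging over separated annuli from \cite{Sch} and \cite[Proposition 4.2]{LR}. A lower density condition plays a similar role in \cite[Theorem 7.4]{NR1}.

\begin{lemma}\label{barrier}
Let $\{x\}\in\cC_P(\Omega)$ and $\Theta_\Omega(x)<\infty$. For all $\varepsilon,R>0$ there is a Lipschitz function $v$ with $v=1$ near $x$, $v=0$ outside $B(x,R)$, and $E_\Omega(v)<\varepsilon$.
\end{lemma}

\begin{proof}
For every $s>0$ there is $s'>0$ such that no component meets both $B(x,s')$ and $X\setminus B(x,s)$. Otherwise a Hausdorff limit of components would be a non-degenerate continuum in $X\setminus\Omega$ containing $x$.

Fix $M>\Theta_\Omega(x)$. We can thus choose $r_1<R$ and $r_{i+1}<r_i/3$ so that $\mu_\Omega(x,r_i)\le Mr_i^2$ and no component meets both $B(x,r_{i+1})$ and $X\setminus B(x,r_i/3)$. The function $v_i=\min\{1,(2-3d(x,\cdot)/r_i)_+\}$ satisfies
\[
E_\Omega(v_i)\le9r_i^{-2}\mu_\Omega(x,r_i)\le9M .
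\]
The functions $\lip v_i$ have disjoint supports, and on each component at most one $v_i$ is non-constant. Hence $v=(v_1+\dots+v_n)/n$ has energy at most $9M/n$.
\end{proof}

\begin{lemma}\label{cofat}
If $\Omega$ is cofat with constant $\tau$, then
\[
\sum_{p\in\cC_N(\Omega)}(\diam p)^2\le\frac4\tau\HH(X),\qquad
\mu_\Omega(x,r)\le\Big(1+\frac4\tau\Big)\HH(B(x,2r)).
\]
\end{lemma}

\begin{proof}
Let $y\in p\cap B(x,r)$ and $s=\frac12\min\{\diam p,r\}$. The ball $B(y,s)$ lies in $B(x,2r)$ and does not contain $p$, so $\HH(p\cap B(x,2r))\ge\tau s^2$. Now sum over $p$. For the first inequality take $r>\diam X$.
\end{proof}

Let $\mathcal Q$ be a countable family of disjoint compact subsets of $\Sph$. Let $u\colon\Sph\to\mathbb R$ be continuous, and of class $W^{1,2}_{\rm loc}$ on an open set containing $\Sph\setminus\bigcup\mathcal Q$. We put
\[
E(u;\mathcal Q)=\int_{\Sph\setminus\bigcup\mathcal Q}|\nabla u|^2+\sum_{q\in\mathcal Q}\osc(u,q)^2 .
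\]
For finite $\mathcal Q$, this quantity is invariant under homeomorphisms of $\Sph$ that are conformal off $\bigcup\mathcal Q$.

A \emph{disk family} is a finite family $\mathcal Q$ of disjoint closed disks in $\overline B(0,2)$. For a disk family, almost every member $\gamma$ of a family of parallel segments or concentric circles satisfies
\begin{equation}\label{ug}
\osc(u,\gamma)\le\int_{\gamma\setminus\bigcup\mathcal Q}|\nabla u|\,ds+\sum_{q\cap\gamma\ne\emptyset}\osc(u,q).
\end{equation}
Indeed, the interval $u(\gamma)$ is covered by the sets $u(q)$ with $q\cap\gamma\neq\emptyset$ and by the images of the arcs of $\gamma\setminus\bigcup\mathcal Q$, on which $u$ is locally absolutely continuous.

\begin{lemma}\label{lines}
Let $\mathcal Q$ be a disk family. If $u=1$ on a continuum $Z$ and $u=0$ outside $\overline B(0,2)$, then $\diam Z\le4E(u;\mathcal Q)^{1/2}$.
\end{lemma}

\begin{proof}
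Integrate \eqref{ug} over the chords of $\overline B(0,2)$ that meet $Z$ and are perpendicular to a diameter of $Z$. This gives
\[
\diam Z\le\int_{B(0,2)\setminus\bigcup\mathcal Q}|\nabla u|+\sum_q\diam(q)\osc(u,q).
\]
The area of $B(0,2)\setminus\bigcup\mathcal Q$ plus $\sum_q(\diam q)^2$ is at most $16$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{circles}
Let $\mathcal Q_n$ be disk families, $E(u_n;\mathcal Q_n)\le M$, and $x\in\mathbb C$. Assume that no non-degenerate disk containing $x$ is a subsequential Hausdorff limit of disks $q_n\in\mathcal Q_n$. Then for all $\varepsilon,R>0$ there is $\eta\in(0,R)$ such that, for all large $n$,
\[
\inf_{\eta<t<R}\osc(u_n,S(x,t))<\varepsilon .
\]
\end{lemma}

\begin{proof}
By the assumption, for every $s>0$ there is $s'>0$ such that, for large $n$, no disk of $\mathcal Q_n$ meets both $B(x,s')$ and $\mathbb C\setminus B(x,s)$. Given $N$, we can therefore choose disjoint annuli $A_i=\{r_i<|z-x|<2r_i\}$, with $R/2>r_1>\dots>r_N$, such that for large $n$ no disk of $\mathcal Q_n$ meets two of them.

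For each such $n$, some $A_i$ together with the disks meeting it carries energy at most $M/N$. Write $r=r_i$. A disk $q$ meeting $A_i$ contains a disk of diameter $\min\{\diam q,r\}$ inside $B(x,3r)$, so the squares of these minima sum to at most $36r^2$. Integrating \eqref{ug} over $r<t<2r$ and using the Cauchy--Schwarz inequality, we get
\[
r\inf_{r<t<2r}\osc(u_n,S(x,t))\le(3\pi r^2+36r^2)^{1/2}(M/N)^{1/2}.
\]
Take $N$ large and $\eta=r_N$.
\end{proof}

\section{Approximation with finitely connected domains}\label{approx}

In Sections \ref{approx}--\ref{proofround}, $G\subset\Sph$ is an arbitrary domain whose complement is non-empty and lies in $\D$. Fix an exhaustion of $G$ by smoothly bounded domains $G_k$, with $G_0=\Sph\setminus\overline\D$ and $\overline{G_k}\subset G_{k+1}$. The complement of $G_k$ is the union of a finite family $\cP_k$ of disjoint closed Jordan regions, which we call the \emph{pieces of level $k$}. Any two pieces are nested or disjoint. For $p\in\cC(G)$ let $W_k(p)\in\cP_k$ be the piece containing $p$, so that $\bigcap_kW_k(p)=p$.

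If $f$ is a conformal embedding of $G$ fixing $\infty$ and $W$ is a piece, let $f[W]$ be the closed bounded region with boundary $f(\partial W)$. Then
\begin{equation}\label{fiber}
\hat f(p)=\bigcap_kf[W_k(p)].
\end{equation}
The sets on the right decrease and contain $\hat f(p)$ in their interiors.

A \emph{system} is a finite, possibly empty, set $a$ of pairwise disjoint pieces. Let $U_a=\Sph\setminus\bigcup a$. By Koebe's theorem there is a unique conformal map $f_a$ of $U_a$ onto a circle domain with $f_a(z)=z+O(1/z)$ at $\infty$. We extend it to a homeomorphism of $\Sph$, which then maps each member of $a$ onto a disk. Since $f_a$ is univalent outside $\overline\D$, we have $f_a(\overline\D)\subset\overline B(0,2)$.

Fix a countable set $\cS=\{p_1,p_2,\dots\}\subset\cC(G)$ and a function $\kappa\colon\cS\to\mathbb N$. Let $\fA_n$ be the set of systems $a$ such that
\begin{itemize}
\item each member of $a$ equals $W_k(p)$ for some $p\in\cS$ and some $k\ge\max\{n,\kappa(p)\}$, and
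\item each $p_i$ with $i\le n$ is contained in a member of $a$.
\end{itemize}
The sets $\fA_n$ are non-empty and decrease with $n$. The function $\kappa$ lets us prescribe how little each component may be enlarged.

\begin{theorem}\label{round}
For any $G$, $\cS$ and $\kappa$, there are $a_n\in\fA_n$ such that $f_{a_n}$ converges locally uniformly in $G$ to a conformal embedding $f$ for which $\hat f(p)$ is a disk or a point for every $p\in\cS$.
\end{theorem}

The case $\cS=\cC(G)$ is the existence part of the He--Schramm theorem, which the proof does not use. We record an elementary fact about such limits.

\begin{lemma}\label{kernel}
Let $a_n\in\fA_n$, let $f_{a_n}\to f$ locally uniformly in $G$, and let $p\in\cC(G)$.
\begin{enumerate}
\item[(i)] For each $k$, the sets $f_{a_n}(W_k(p))$ converge to $f[W_k(p)]$ in the Hausdorff sense. For large $n$ they contain a fixed neighborhood of $\hat f(p)$.
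\item[(ii)] If a subsequential limit $q$ of disks $f_{a_n}(V_n)$, $V_n\in a_n$, meets $\hat f(p)$, then $q\subset\hat f(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from uniform convergence on $\partial W_k(p)$ by considering winding numbers. For (ii), fix $k$. By (i), $V_n$ meets $W_k(p)$ for large $n$ in the subsequence. Its level is at least $n$, so $V_n\subset W_k(p)$. Thus $q\subset f[W_k(p)]$, and \eqref{fiber} applies.
\end{proof}

\section{The space of limit configurations}\label{space}

A limit of maps $f_a$ does not record enough information for cutting and pasting. We therefore keep track of how the part of a system inside a piece acts on every system outside that piece.

For a piece $W$, let $\mathcal A(W)$ be the set of systems whose members are contained in $W$. For $a,b\in\mathcal A(W)$ put
\[
d_W(a,b)=\sup_c\ \sup_{z\in(U_c\setminus W)\cap\mathbb C}|f_{a\cup c}(z)-f_{b\cup c}(z)|,
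\]
where $c$ runs over all systems whose members are disjoint from $W$. This is a pseudometric, bounded by $4$.

\begin{proposition}\label{compact}
The space $(\mathcal A(W),d_W)$ is totally bounded.
\end{proposition}

The proof is given in Section \ref{proofcompact}. Let $Y_W$ be the completion of the metric space associated with $(\mathcal A(W),d_W)$. The product $Y=\prod_WY_W$ over all pieces is compact and metrizable. A system $a$ defines a point $[a]=(a_W)_W\in Y$, where $a_W=\{V\in a:V\subset W\}$. Put
\[
\fM_k=\overline{\{[a]:a\in\fA_k\}},\qquad\fM=\bigcap_k\fM_k .
\]
Then $\fM$ is non-empty and compact, and it consists of the limits of convergent sequences $[a_n]$ with $a_n\in\fA_n$. We call its elements \emph{configurations}.

For $\xi,\zeta\in Y$ let $\sigma_k(\xi,\zeta)=\sum_{W\in\cP_k}d_W(\xi_W,\zeta_W)$. If $a,b\in\fA_k$, we can pass from $a$ to $b$ by replacing $a_W$ with $b_W$ for one $W\in\cP_k$ at a time. This gives
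\begin{equation}\label{maps}
\sup_{G_k\cap\mathbb C}|f_a-f_b|\le\sigma_k([a],[b]).
\end{equation}
Making the same replacements inside a piece $V$ of level at most $k$, and passing to limits, we get
\begin{equation}\label{subadd}
d_V(\xi_V,\zeta_V)\le\sum_{W\in\cP_k,\ W\subset V}d_W(\xi_W,\zeta_W)\qquad\text{for }\xi,\zeta\in\fM_k .
\end{equation}
In particular, $\sigma_j\le\sigma_k$ on $\fM_k$ when $j\le k$.

Let $\xi=\lim[a_n]$ with $a_n\in\fA_n$. By \eqref{maps} and Hurwitz's theorem, $f_{a_n}$ converges locally uniformly in $G$ to a conformal embedding $f_\xi$. This embedding depends only on $\xi$, and it does so continuously. We need two operations on configurations.

\subsection{Patching}
Let also $\zeta=\lim[b_n]$ with $b_n\in\fA_n$, and let $W$ be a piece. For large $n$ the system $(a_n)_W\cup(b_n\setminus(b_n)_W)$ belongs to $\fA_n$. A subsequential limit of these systems is a configuration that agrees with $\xi$ at the pieces contained in $W$, and with $\zeta$ at the pieces disjoint from $W$. By \eqref{subadd}, there is only one such configuration and it depends continuously on $(\xi,\zeta)$. We denote it by $\xi*_W\zeta$.

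\subsection{Merging}
Let $p\in\cS$ and $k\ge\kappa(p)$. For $a\in\fA_k$ put
\[
a^{p,k}=\{W_k(p)\}\cup(a\setminus a_{W_k(p)})\in\fA_k .
\]
The coordinates of $[a_n^{p,k}]$ at the pieces disjoint from $W_k(p)$ converge to those of $\xi$ as $n\to\infty$. Its coordinates at the pieces contained in $W_k(p)$ do not depend on $a_n$. By \eqref{subadd}, $[a_n^{p,k}]$ therefore converges to a point $\xi^{p,k}\in\fM_k$ with the following properties.
\begin{enumerate}
\item[(M1)] The point $\xi^{p,k}$ agrees with $\xi$ at the pieces disjoint from $W_k(p)$, and it is determined by these coordinates of $\xi$.
\item[(M2)] For $l\le k$, its coordinate at $W_l(p)$ is determined by the coordinates of $\xi$ at the pieces contained in $W_l(p)$.
\end{enumerate}

\begin{definition}
A configuration $\xi$ is \emph{$p$-stable} if
\[
\liminf_{k\to\infty}\sigma_l(\xi^{p,k},\xi)=0\quad\text{for every }l .
\]
\end{definition}

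By the monotonicity of $\sigma_l$, it suffices to check this for large $l$. For the same reason, $\xi$ is $p$-stable exactly when it is a subsequential limit of $(\xi^{p,k})_k$.

\begin{lemma}\label{stable}
Let $p\in\cS$ and $\xi,\zeta\in\fM$.
\begin{enumerate}
\item[(i)] Some $p$-stable configuration agrees with $\xi$ at all pieces not containing $p$.
\item[(ii)] If $\xi$ is $p$-stable and $\zeta$ agrees with $\xi$ at all pieces contained in some $W_j(p)$, then $\zeta$ is $p$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi'$ be a subsequential limit of $(\xi^{p,k})_k$. Then $\xi'\in\fM$. A piece not containing $p$ is disjoint from $W_k(p)$ for large $k$, so $\xi'$ agrees with $\xi$ at such pieces. By (M1) we have $(\xi')^{p,k}=\xi^{p,k}$ for all $k\ge\kappa(p)$. Hence $\xi'$ is $p$-stable.

(ii) Let $k\ge l\ge j$. By (M1), only the piece $W_l(p)$ contributes to $\sigma_l(\xi^{p,k},\xi)$, and likewise for $\zeta$. By (M2) the two contributions are equal.
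\end{proof}

\section{Proof of Proposition \ref{compact}}\label{proofcompact}

We use the classical extension by reflections. What matters is that the dilatation does not depend on the number or position of the disks.

\begin{lemma}\label{reflect}
Let $T$ be a $K$-quasiconformal homeomorphism between two domains bounded by finitely many disjoint circles, and assume that $T$ is conformal near these circles. Then $T$ extends to a $K$-quasiconformal homeomorphism of $\Sph$.
\end{lemma}

\begin{proof}
The map $T$ extends analytically across the circles, so it has a $K'$-quasiconformal extension $T_0$ to $\Sph$ for some $K'$. Let $R_q$ denote reflection in the boundary of a disk $q$. Define $T_{n+1}=T$ on the domain, and $T_{n+1}=R_{T_0(q)}\circ T_n\circ R_q$ on each complementary disk $q$.

Each $T_n$ is $K'$-quasiconformal, and it is $K$-quasiconformal outside the disks obtained after $n$ successive reflections. The total area of these disks tends to zero, because the limit set of a classical Schottky group has zero area. Hence $T_n$ converges to a quasiconformal extension of $T$ whose dilatation is at most $K$ almost everywhere.
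\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
We may disregard the single system $\{W\}$. Let $U$ be the complement of the union of all pieces that do not contain $W$. This union consists of finitely many disjoint pieces, so $U$ is a domain containing $\infty$ and $\partial W$. Moreover, $U\subset U_{a\cup c}$ for all $a\in\mathcal A(W)$ other than $\{W\}$ and all systems $c$ disjoint from $W$.

Let $\Sigma$ be the space of conformal embeddings of $U$ of the form $z+O(1/z)$ at $\infty$, with a metric inducing locally uniform convergence. This space is compact. Put
\[
\Lambda(a)=\{f_{a\cup c}|_U:\ c\text{ is a system disjoint from }W\}\subset\Sigma .
\]
The non-empty subsets of $\Sigma$ form a totally bounded family for the Hausdorff distance. So it suffices to show that $d_W(a,b)$ is uniformly small when $\Lambda(a)$ and $\Lambda(b)$ are close.

Choose a smooth closed annulus $A\subset U\cap W$ with outer boundary $\partial W$, and a smooth function $\chi$ on $A$ that equals $1$ near $\partial W$ and $0$ near the inner boundary. Let $\varepsilon>0$. By compactness of $\Sigma$, there is $\delta>0$ such that $\chi f+(1-\chi)g$ is a $(1+\varepsilon)$-quasiconformal embedding of $A$ whenever $f,g\in\Sigma$ are $\delta$-close. Indeed, this map is then $C^1$-close to $f$ on $A$.

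Suppose that the Hausdorff distance between $\Lambda(a)$ and $\Lambda(b)$ is less than $\delta$, and let $c$ be a system disjoint from $W$. Put $f=f_{a\cup c}$, and choose $c'$ so that $g=f_{b\cup c'}$ is $\delta$-close to $f$ in $\Sigma$. Define
\[
H=\begin{cases}f&\text{on }\Sph\setminus W,\\ \chi f+(1-\chi)g&\text{on }A,\\ g&\text{on }W\setminus A.\end{cases}
\]
The set $H(A)$ is the closed annulus between $f(\Sph\setminus W)$ and $g(W\setminus A)$, so $H$ is a homeomorphism of $\Sph$. It is $(1+\varepsilon)$-quasiconformal on $U_{b\cup c}$, and it maps every member of $b\cup c$ onto a disk.

By Lemma \ref{reflect}, the restriction of $f_{b\cup c}\circ H^{-1}$ to $H(U_{b\cup c})$ extends to a $(1+\varepsilon)$-quasiconformal homeomorphism $T$ of $\Sph$. The map $T$ is conformal outside $\overline B(0,2)$, and $T(z)=z+O(1/z)$ at $\infty$. By the compactness of normalized quasiconformal maps, $\sup_{\mathbb C}|T(z)-z|\le\beta(\varepsilon)$ for a universal function $\beta$ with $\beta(\varepsilon)\to0$ as $\varepsilon\to0$. On $U_c\setminus W$ we have $f_{b\cup c}=T\circ f_{a\cup c}$. Since $c$ was arbitrary, $d_W(a,b)\le\beta(\varepsilon)$.
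\end{proof}

\section{Proof of Theorem \ref{round}}\label{proofround}

The proof has three steps.

\medskip\noindent\textbf{Step 1: Stable components are round.}
Let $\xi$ be $p$-stable, and put $f=f_\xi$ and $Z=\hat f(p)$. We claim that $Z$ is a disk or a point. The argument is in the spirit of Schramm's extended kernel theorem \cite[Theorem 3.1]{Sch}.

Write $\xi=\lim[a_n]$ with $a_n\in\fA_n$, and let $k\to\infty$ along a sequence for which $\xi^{p,k}\to\xi$. Using Lemma \ref{kernel}(i), choose $n(k)>k$ so large that the systems $b_k=a_{n(k)}$ satisfy
\begin{equation}\label{covers}
Z\subset f_{b_k}(W_k(p))\quad\text{and}\quad[b_k^{p,k}]\to\xi .
\end{equation}
Put $F_k=f_{b_k}$ and $H_k=f_{b_k^{p,k}}$. By \eqref{maps}, both sequences converge to $f$ locally uniformly in $G$. Hence $T_k=H_k\circ F_k^{-1}$ converges to the identity locally uniformly in $f(G)$.

After passing to a subsequence, the disks $\Delta_k=H_k(W_k(p))$ converge to a disk or point $\Delta$. Since $\Delta_k\subset H_k(W_j(p))$ for $k\ge j$, Lemma \ref{kernel}(i) and \eqref{fiber} give $\Delta\subset Z$.

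Suppose that $Z\ne\Delta$. Then $Z$ is a non-degenerate continuum. As $Z$ lies in the convex hull of $\partial Z$, there is $x\in\partial Z\setminus\Delta$. Choose $\delta\in(0,1)$ with $\dist(x,\Delta)\ge3\delta$ and $Z\not\subset\overline B(x,\delta)$. Define
\begin{align*}
\mathcal Q_k&=\{F_k(V):V\in b_k,\ V\cap W_k(p)=\emptyset\},\\
u_k(z)&=\min\{1,\dist(T_k(z),\Delta_k)\}.
\end{align*}
The continuous function $u_k$ vanishes on the smoothly bounded region $F_k(W_k(p))$, and in particular on $Z$. Outside this region and the disks of $\mathcal Q_k$ the map $T_k$ is conformal. It sends the disks of $\mathcal Q_k$ to disjoint disks in $\overline B(0,2)$. Hence $u_k$ is locally Sobolev off $\bigcup\mathcal Q_k$, and
\[
E(u_k;\mathcal Q_k)\le\operatorname{area}B(0,3)+\sum_{q\in\mathcal Q_k}(\diam T_k(q))^2\le9\pi+16 .
\]

We check the hypothesis of Lemma \ref{circles} at $x$. Suppose that disks $q_k\in\mathcal Q_k$ subconverge to a non-degenerate disk $q\ni x$. By Lemma \ref{kernel}(ii) we have $q\subset Z$. The center of $q$ then lies in $q_k\cap Z$ for some $k$, which contradicts \eqref{covers}.

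Let $\eta$ be given by Lemma \ref{circles} with $\varepsilon=R=\delta$. Since $x\in\partial Z\subset\overline{f(G)}$, there is a compact path $\gamma\subset f(G)\cap\overline B(x,\delta)$ joining $B(x,\eta)$ to $S(x,\delta)$. On $\gamma$ the maps $T_k$ converge uniformly to the identity, so $u_k\ge\delta$ on $\gamma$ for large $k$. Every circle $S(x,t)$ with $\eta<t<\delta$ meets both $\gamma$ and $Z$. Thus $\osc(u_k,S(x,t))\ge\delta$ for all these $t$, contrary to Lemma \ref{circles}. We conclude that $Z=\Delta$.

\medskip\noindent\textbf{Step 2: A set in which stability is dense.}
Call a non-empty closed set $L\subset\fM$ \emph{invariant} if it has the following two properties.
\begin{enumerate}
\item[(I1)] If $\xi,\zeta\in L$, then $\xi*_W\zeta\in L$ for every piece $W$.
\item[(I2)] If $\xi\in L$, $p'\in\cS$, and $\xi'$ is a $p'$-stable configuration that agrees with $\xi$ at all pieces not containing $p'$, then $\xi'\in L$.
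\end{enumerate}
The space $\fM$ is invariant. By compactness, so is the intersection of any chain of invariant sets. Zorn's lemma gives a minimal invariant set $L$.

Fix $p\in\cS$ and let $L_p$ be the set of $p$-stable elements of $L$. It is non-empty by Lemma \ref{stable}(i) and (I2). We claim that $\overline{L_p}$ is invariant.

If $\xi,\zeta\in L_p$ and $W\in\cP_j$, then $\xi*_W\zeta$ agrees with one of $\xi,\zeta$ at all pieces contained in $W_j(p)$. It therefore lies in $L_p$ by Lemma \ref{stable}(ii). Since patching is continuous, $\overline{L_p}$ satisfies (I1).

To verify (I2), let $\xi=\lim\xi_n$ with $\xi_n\in L_p$, and let $p'$ and $\xi'$ be as in (I2). Then $\xi'\in L$, because $L$ is invariant. If $p'=p$, then $\xi'\in L_p$. Otherwise choose a piece $W$ that contains $p'$ but not $p$. The configurations $\xi'$ and $\xi$ agree at the pieces disjoint from $W$, so
\[
\xi'=\xi'*_W\xi=\lim_{n\to\infty}\xi'*_W\xi_n .
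\]
Each $\xi'*_W\xi_n$ lies in $L$ by (I1) and is $p$-stable by Lemma \ref{stable}(ii). Hence $\xi'\in\overline{L_p}$, and the claim is proved.

By minimality, $L_p$ is dense in $L$ for every $p\in\cS$.

\medskip\noindent\textbf{Step 3: Baire category.}
For $p\in\cS$ and $m\ge1$, let $O_{p,m}$ be the set of $\xi\in L$ such that, for some $k\ge m$, the region $f_\xi[W_k(p)]$ has Hausdorff distance less than $1/m$ from a closed disk. This region depends continuously on $\xi$, so $O_{p,m}$ is open in $L$. By Step 1 and \eqref{fiber} it contains $L_p$, so it is dense.

Since $\cS$ is countable and $L$ is compact, some $\xi$ belongs to every $O_{p,m}$. For each $p\in\cS$, the set $\hat f_\xi(p)$ is then a Hausdorff limit of disks, and so it is a disk or a point. Any $a_n\in\fA_n$ with $[a_n]\to\xi$ satisfy the conclusion of Theorem \ref{round}.\qed

\section{Proofs of Theorems \ref{main} and \ref{general}}

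We first prove a planar statement. Let $G$ and $\cS$ be as in Section \ref{approx}. A \emph{test function} is a continuous $u\in W^{1,2}(\Sph)$ with $E(u;\cS)<\infty$. Call $p\in\cC(G)$ \emph{negligible} if there are test functions of arbitrarily small energy that equal $1$ near $p$ and $0$ outside $\D$. Call $p\in\cS$ \emph{visible} if some test function is non-constant on $\partial p$.

\begin{proposition}\label{planar}
Assume that every component not in $\cS$ is negligible. Then there is a conformal map $f$ of $G$ onto a circle domain such that $\hat f$ sends negligible components to points and visible components to non-degenerate disks.
\end{proposition}

\begin{proof}
We select countably many test functions $u_1,u_2,\dots$. For each visible $p$, select one that is non-constant on $\partial p$. For each piece $W$ and each $m\ge1$, select one that equals $1$ on $W$, vanishes outside $\D$ and has energy less than $1/m$, if there is such a function. Choose $\kappa(p_i)$ so large that
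\[
\osc(u_j,W_{\kappa(p_i)}(p_i))\le\osc(u_j,p_i)+2^{-i}\quad\text{for all }j\le i .
\]
Let $a_n$ and $f$ be given by Theorem \ref{round}. Write $f_n=f_{a_n}$ and $\mathcal Q_n=\{f_n(V):V\in a_n\}$. For a selected function $u$, conformal invariance and the definition of $\fA_n$ give
\begin{align*}
E(u\circ f_n^{-1};\mathcal Q_n)&=E(u;a_n)\\
&\le\int_{\Sph\setminus\bigcup_{i\le n}p_i}|\nabla u|^2+\sum_i\osc\big(u,W_{\max\{n,\kappa(p_i)\}}(p_i)\big)^2 .
\end{align*}
By the choice of $\kappa$, dominated convergence applies, and
\begin{equation}\label{transfer}
\limsup_{n\to\infty}E(u\circ f_n^{-1};\mathcal Q_n)\le E(u;\cS).
\end{equation}

Let $p$ be negligible and $m\ge1$. Some selected $u$ of energy less than $1/m$ equals $1$ on a piece containing $p$ and vanishes outside $\D$. By Lemma \ref{kernel}(i), $u\circ f_n^{-1}=1$ on $\hat f(p)$ for large $n$. Lemma \ref{lines} and \eqref{transfer} give $\diam\hat f(p)\le4m^{-1/2}$. Hence $\hat f(p)$ is a point. Together with Theorem \ref{round}, this shows that $f(G)$ is a circle domain.

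Let $p$ be visible, and suppose that $\hat f(p)=\{x\}$. Take a selected $u$ and points $z_1,z_2\in\partial p$ with $|u(z_1)-u(z_2)|=3\varepsilon>0$. Choose open disks $O_i\ni z_i$ on which $|u-u(z_i)|<\varepsilon$. As $\partial p\subset\overline G$, we can fix $y_i\in O_i\cap G$ and $0<R<\min_i|f(y_i)-x|$. By Lemma \ref{kernel}(ii) and \eqref{transfer}, Lemma \ref{circles} applies to the functions $u\circ f_n^{-1}$ at $x$. Let $\eta$ be the radius it gives.

Since $f(z)\to x$ as $z\in G$ approaches $p$, there are $y_i'\in O_i\cap G$ with $|f(y_i')-x|<\eta$. For large $n$, each connected set $f_n(O_i)$ thus meets every circle $S(x,t)$ with $\eta<t<R$. So $u\circ f_n^{-1}$ has oscillation at least $\varepsilon$ on all these circles. This contradicts Lemma \ref{circles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $h\colon\Sph\to X$ be the map from Theorem \ref{NR} or, for the last assertion, the map from Lemma \ref{param}. It is weakly $K$-quasiconformal for some $K\ge1$. If $\Omega=X$, take $g=h$. Otherwise put $G=h^{-1}(\Omega)$. Preimages of connected sets under $h$ are connected. Hence $G$ is a domain whose complementary components are the sets $h^{-1}(p)$, $p\in\cC(\Omega)$. After precomposing $h$ with a M\"obius map, we may assume that they lie in $\D$.

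Let $\cS$ consist of the preimages of the non-trivial components and of the point-components at which $\Theta_\Omega=\infty$. This set is countable. If $v$ is Lipschitz on $X$, then $((\lip v)\circ h)\rho_h$ is a weak upper gradient of $v\circ h$. By Theorem \ref{NR}, $v\circ h\in W^{1,2}(\Sph)$ and
\begin{equation}\label{pullback}
E(v\circ h;\cS)\le KE_\Omega(v).
\end{equation}

Let $\{x\}\in\cC_P(\Omega)$ with $\Theta_\Omega(x)<\infty$. For small $R$ we have $h^{-1}(B(x,R))\subset\D$. So $h^{-1}(x)$ is negligible, by Lemma \ref{barrier} and \eqref{pullback}.

Next let $p$ be as in (ii), with ball $B(x,r)$ and $x\in\partial p$. The function $v=(r-d(x,\cdot))_+$ has $E_\Omega(v)<\infty$. The set $\partial p$ has more than one point, since a single point does not separate $X$. Thus $v$ is non-constant on $\partial p$. By compactness and surjectivity, $\partial p\subset h(\partial h^{-1}(p))$. Hence $h^{-1}(p)$ is visible.

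Now let $f\colon G\to D$ be given by Proposition \ref{planar}. The map $g=h\circ f^{-1}$ has all the required properties.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{main} and Corollary \ref{cor}]
By (a), $\cC_N(\Omega)$ is countable. Let $g$ be the $\frac\pi2$-quasiconformal homeomorphism from Theorem \ref{general}. By (a) and (b), its properties (i) and (ii) apply to all components, so $f=g^{-1}$ satisfies \eqref{types}. The corollary follows from Lemma \ref{cofat}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We place a binary tree of components around a point $o$. Trees of slits are used to blow up a point in \cite[Theorem 1.4]{LR}, following \cite[Section 6]{NtaR}, and our final averaging argument comes from there. The additional idea is that a slowly growing cone angle at $o$ leaves room for all components of the tree to be fat.

\subsection{The sphere}
Choose $r_0=\frac12$ and $0<r_{n+1}\le e^{-2^n}r_n$ so that $\omega(r)\ge2^n$ for $r\le r_n$. Let $m$ be a smooth non-increasing function on $(0,\infty)$ with $m=1$ on $[r_0,\infty)$ and $m(r_n)=2^n$. Since $r_{n+1}\le r_n/2$, we have
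\begin{equation}\label{m}
m(r)\le2\omega(r)\quad\text{and}\quad s\,m(s)\le4r\,m(r)\quad\text{for }0<s\le r .
\end{equation}
Let $(r,\theta)$ be polar coordinates on $\Sph$ about a point $o$. Let $X$ be $\Sph$ with the length metric of
\[
dr^2+m(r)^2\sin^2r\,d\theta^2 .
\]
This metric is smooth away from $o$, and $r$ is the distance to $o$. By \eqref{m},
\[
\HH(B(o,r))\le2\pi\int_0^rs\,m(s)\,ds\le8\pi r^2m(r).
\]
In particular $X$ is a metric two-sphere.

Consider a ball $B(x,s)$ and put $t=d(o,x)$. If $s\ge t/2$, the ball lies in $B(o,3s)$ and has area at most $144\pi s^2\omega(s)$. If $s<t/2$, it lies in $\{t/2<r<3t/2\}$. There the metric tensor is round if $t>1$, and by \eqref{m} it is uniformly comparable to that of a flat cylinder if $t\le1$. In both cases the area is at most $Cs^2$. This proves the area bound.

Put $\lambda(r)=\int_{\pi/2}^r(m(s)\sin s)^{-1}\,ds$. The integral over each interval $[r_{n+1},r_n]$ is at least $\frac12$, so $\lambda(r)\to-\infty$ as $r\to0$. Hence $e^{\lambda(r)+i\theta}$ defines a homeomorphism $X\to\Sph$ that is conformal away from $o$. A non-constant curve through $o$ has a subcurve in $X\setminus\{o\}$ tending to $o$, so these curves have zero modulus in $X$, as their images do in $\Sph$. The homeomorphism is therefore $1$-quasiconformal.

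\subsection{The cofat domain}
For $n\ge0$ and $0\le j<2^n$, put $\theta_{n,j}=(2j+1)\pi2^{-n}$ and
\[
Q_{n,j}=\{r_{n+2}\le r\le r_n,\ |\theta-\theta_{n,j}|\le\pi2^{-n-4}\}.
\]
We call $n$ the generation of this sector. Sectors whose generations differ by at least three have disjoint radial ranges. The central angle of any other sector of generation $n$, $n+1$ or $n+2$ differs from $\theta_{n,j}$ by at least $\pi2^{-n-2}$. So the sectors are pairwise disjoint closed Jordan regions, and they accumulate only at $o$. Let $\Omega$ be the domain whose complementary components are these sectors and $\{o\}$.

On $Q_{n,j}$ we have $2^n\le m\le2^{n+2}$. Hence $(r,\theta)\mapsto r\exp(i2^n(\theta-\theta_{n,j}))$ changes lengths of curves and areas by uniformly bounded factors. It maps $Q_{n,j}$ onto
\[
Q_n^*=\{r_{n+2}\le|z|\le r_n,\ |\arg z|\le\pi/16\}.
\]
The sets $Q_n^*$ are uniformly quasiconvex, so the inverse maps $Q_n^*\to X$ are uniformly Lipschitz. Also, $Q_n^*\cap B(z,s)$ has area at least $cs^2$ for $z\in Q_n^*$ and $s\le2r_n$, with an absolute constant $c>0$. Since $\diam Q_{n,j}\le2r_n$, it follows that $\Omega$ is cofat.

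\subsection{The image of the point-component}
The \emph{children} of $Q=Q_{n,j}$ are $Q_{n+1,2j}$ and $Q_{n+1,2j+1}$. Their central angles are $\theta_{n,j}\pm\pi2^{-n-1}$. For $r_{n+2}<r<r_{n+1}$, the circle of radius $r$ about $o$ meets only sectors of generations $n$ and $n+1$. On this circle, $Q$ is joined to each child $Q'$ by an open arc in $\Omega$ of length at most $2\pi r$. Let $R(Q')$ be the union of these arcs over $r_{n+1}/2<r<r_{n+1}$. The sets $R(Q')$ are pairwise disjoint.

Suppose that $f\colon\Omega\to D$ is $K$-quasiconformal onto a circle domain and that $\hat f(\{o\})=\{y\}$. Let $\varepsilon>0$. Circle domains are cofat, so Lemmas \ref{barrier} and \ref{cofat} apply to $D\subset\Sph$. They give a Lipschitz function $v$ with $v=1$ near $y$, $v=0$ on $\hat f(Q_{0,0})$, and $E_D(v)<\varepsilon$. Then $u=v\circ f$ satisfies $\int_\Omega|\nabla u|^2\le K\varepsilon$.

For each sector $Q$, let $c_Q$ be a value of $v$ on $\hat f(Q)$ and let $w_Q=\osc(v,\hat f(Q))$. All limit values of $u$ at $Q$ lie within $w_Q$ of $c_Q$. Averaging over the arcs forming $R(Q')$ and applying the Cauchy--Schwarz inequality, we obtain for each child $Q'$ of $Q$
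\[
|c_Q-c_{Q'}|\le w_Q+w_{Q'}+4\Big(\int_{R(Q')}|\nabla u|^2\Big)^{1/2}.
\]
Let $e_n$ be the sum of $|c_Q-c_{Q'}|^2$ over the $2^{n+1}$ such pairs with $Q$ of generation $n$. Each sector belongs to at most three pairs, and $\sum_Qw_Q^2<\varepsilon$. Therefore $\sum_ne_n\le57K\varepsilon$.

Let $\bar c_n$ be the mean of $c_Q$ over generation $n$. Then $\bar c_0=0$. Also $\bar c_n=1$ for large $n$, because $f(x)\to y$ as $x\to o$. Consequently
\[
1\le\sum_{n\ge0}|\bar c_{n+1}-\bar c_n|\le\sum_{n\ge0}2^{-(n+1)/2}e_n^{1/2}\le(57K\varepsilon)^{1/2}.
\]
This is false for small $\varepsilon$. Hence $\hat f(\{o\})\in\cC_N(D)$.\qed

\end{document}
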